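\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\ratmap}{\dashrightarrow}

\title[A short proof of Okada's theorem]{A short proof of Okada's theorem on $\mathbb{Q}$-Fano threefolds with three birational Mori fiber structures}
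\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okada showed that certain hypersurfaces of degree $8$ in $\mathbb{P}(1,1,2,2,3)$ are birational to exactly three Mori fiber spaces, or to exactly two in a symmetric case. We give a short proof which uses neither the Sarkisov program nor any classification of divisorial contractions. One lemma on valuations untwists all the singular points, and the remaining centers are excluded on an explicit weighted blowup.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mbC$. The \emph{birational Mori fiber structures} of a variety are the Mori fiber spaces birational to it, counted up to isomorphism. A \emph{$\mbQ$-Fano threefold} is here a $\mbQ$-factorial terminal Fano threefold of Picard number one. A smooth quartic threefold has only one birational Mori fiber structure \cite{IM,Corti1}, and so does a quasismooth hypersurface of degree $8$ in $\mbP(1,1,2,2,3)$ \cite{CPR,CP}. Examples with two structures were found by Corti and Mella \cite{CM} among singular quartics, and by Okada \cite{Okada2} among hypersurfaces of degree $8$ with one $cAx/2$ point. By allowing two such points, Okada \cite{Okada} obtained the first examples with three. Our purpose is to simplify the proof of that result.

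Give $x_0,x_1$ degree $1$, give $y,y_0,y_1$ degree $2$, give $z$ degree $3$, and give $s_0,s_1$ degree $4$. For homogeneous $a,b,c\in\mbC[x_0,x_1,z]$ of degrees $6,6,8$, put
\begin{align*}
X'&=(y_0^2y_1^2+y_0a+y_1b+c=0)\subset\mbP(1,1,2,2,3),\\
X_1&=((s_0+s_1)y+a=s_0s_1-yb-c=0)\subset\mbP(1,1,2,3,4,4),\\
X_2&=((s_0+s_1)y+b=s_0s_1-ya-c=0)\subset\mbP(1,1,2,3,4,4).
\end{align*}
Let $\msp'_1,\msp'_2,\msp'_3\in X'$ be the coordinate points of $y_0,y_1,z$, and let $\msp_1,\msp_2,\msp_3\in X_i$ be those of $s_0,s_1,y$.

\begin{Cond}\label{cond}
The affine cone over $X'$ is smooth away from the lines over $\msp'_1$ and $\msp'_2$. The affine cones over $X_1$ and $X_2$ are smooth away from the line over $\msp_3$.
\end{Cond}

These are parts (1) and (3) of \cite[Condition 3.8]{Okada}, the standing hypothesis under which the theorem is proved there. We do not need the other two parts. The condition holds for general $(a,b,c)$ by \cite[Proposition 3.10]{Okada}, and it cannot simply be omitted (Remark \ref{rem:needed}).

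Following Okada, we call $(a,b,c)$ \emph{symmetric} if some graded automorphism $\tau$ of $\mbC[x_0,x_1,z]$ satisfies
\[
\tau(a)=\alpha b,\qquad \tau(b)=\beta a,\qquad \tau(c)=\gamma c
\]
with $\alpha,\beta,\gamma\in\mbC^*$ and $\gamma^3=\alpha^2\beta^2$.

\begin{Thm}[{\cite[Theorem 1.3]{Okada}}]\label{mainthm}
Assume Condition \ref{cond}. Then $X'$, $X_1$, $X_2$ are mutually birational $\mbQ$-Fano threefolds, and every Mori fiber space birational to them is isomorphic to one of them. Moreover:
\begin{enumerate}
\item If $(a,b,c)$ is not symmetric, then no two of them are isomorphic, so $X'$ has exactly three birational Mori fiber structures.
\item If $(a,b,c)$ is symmetric, then $X'\not\cong X_1\cong X_2$, so $X'$ has exactly two.
\end{enumerate}
\end{Thm}

The proof in \cite{Okada}, the only earlier one we know, runs the Sarkisov program. It needs all divisorial extractions from the singular points, and obtains them from the classification theorems of Kawamata \cite{Kaw96}, Hayakawa \cite{Ha99} and Kawakita \cite{Ka05}. It then constructs the links through flops, and excludes the other centers on $X'$ and on $X_i$ separately. Curves of degree $1/2$ require a quasismoothness criterion and a computation on a singular surface.

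We simplify this in three ways.
\begin{itemize}
\item We never show that a map is a Sarkisov link. Lemma \ref{lem:val} shows directly that the explicit substitutions lower the degree of a linear system. The same lemma handles the cases in which a substitution becomes biregular.
\item We classify no extractions. After blowing up the $cAx/2$ points, one application of the usual $4n^2$-inequality excludes all nonsingular points, including those on the exceptional divisors, for all three threefolds.
\item On the same blowup, the curves of degree $1/2$ are excluded by a single intersection number.
\end{itemize}
From the theory of birational rigidity we quote only the Noether--Fano and $4n^2$-inequalities. We do not reprove the additional results of \cite{Okada} on Sarkisov links and birational automorphisms.

Several ingredients are borrowed. The birational maps, the weights of the blowup and the argument for Lemma \ref{lem:ab} are Okada's, and Proposition \ref{prop:sym} condenses his comparison of coefficients. Lemma \ref{lem:kaw} is a special case of Kawamata's result \cite{Kaw96}, for which we include a proof. Quadratic involutions and exclusion by nef test classes come from \cite{IM,CPR}, and degenerate quadratic involutions were treated in \cite{CP}. Following maximal centers onto a weighted blowup is a familiar device at quotient points; see \cite{Ch}.

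\section{Maximal centers}

Let $V$ be a $\mbQ$-factorial terminal threefold, let $\mcH$ be a movable linear system or an effective divisor on $V$, and let $n>0$. A \emph{maximal center} of $(V,\frac1n\mcH)$ is the center of an exceptional divisor $F$ over $V$ with $\ord_F\mcH>n\,a_F(K_V)$, where $a_F(K_V)$ is the discrepancy. We do not require $F$ to come from an extremal extraction. The pair is \emph{canonical} if it has no maximal center. We use two elementary facts.
\begin{enumerate}
\item[(A)] If $V$ is nonsingular at $\msq$ and $\mult_{\msq}\mcH\le n$, then the pair is canonical near $\msq$.
\item[(B)] Let $\tilde V\to V$ be a proper birational morphism whose exceptional divisors $F$ satisfy $\ord_F\mcH\le n\,a_F(K_V)$. If the proper transform of the pair on $\tilde V$ is canonical, then so is the pair.
\end{enumerate}

For a Mori fiber space $V\to S$, we fix a very ample complete linear system $\mcH_V=|-\mu K_V+D|$, where $\mu>0$ and $D$ is the pullback of an ample divisor on $S$.

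\begin{Thm}[Noether--Fano inequality, {\cite[Theorem 4.2]{Corti1}}]\label{thm:NF}
Let $f\colon X\ratmap V$ be a birational map from a $\mbQ$-Fano threefold to a Mori fiber space, and let $\mcH\sim_{\mbQ}-nK_X$ be the transform of $\mcH_V$. If $(X,\frac1n\mcH)$ is canonical, then $f$ is an isomorphism.
\end{Thm}

\begin{Thm}[$4n^2$-inequality, {\cite{Puk}, \cite[Corollary 3.4]{Corti2}}]\label{thm:4n}
Let $\mcH$ be movable. If a nonsingular point $\msq$ of a threefold $V$ is a maximal center of $(V,\frac1n\mcH)$, then $\mult_{\msq}(H_1\cdot H_2)>4n^2$ for general $H_1,H_2\in\mcH$.
\end{Thm}

\begin{Lem}\label{lem:kaw}
Let $\msp\in V$ be a point of type $\frac1r(1,1,r-1)$, $r\ge2$, with orbifold coordinates $t_1,t_2,t_3$ of weights $1,1,r-1$. If the local equation $h$ of a divisor $D$ contains a monomial of weight at most $n$, then $(V,\frac1nD)$ is canonical near $\msp$.
\end{Lem}

\begin{proof}
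Let $h_k$ be the part of $h$ of lowest weight $k\le n$. The blowup with weights $\frac1r(1,1,r-1)$ has exceptional divisor $G\cong\mbP(1,1,r-1)$ of discrepancy $1/r$, and $\ord_GD=k/r$. By (B), it suffices to consider the proper transform $\tilde D$ near $G$.

The chart $t_1\ne0$ is nonsingular. There the equation of $\tilde D$ restricts to $G$ as $h_k(1,t_2,t_3)$, a nonzero polynomial of degree at most $n$, so (A) applies. The chart $t_2\neq0$ is similar. The remaining point of $G$ has type $\frac1{r-1}(1,1,r-2)$, with coordinates $t_1,t_2,u$ where $G=(u=0)$. The equation of $\tilde D$ there is $h_k(t_1,t_2,1)$ modulo $u$. We conclude by (A) if $r=2$, and by induction on $r$ otherwise.
\end{proof}

\section{Preliminaries}

From now on Condition \ref{cond} is assumed. Let $R',R_1,R_2$ be the graded rings defined by the equations of $X',X_1,X_2$. We write $X$ for any one of the threefolds and $R$ for its ring, and call homogeneous elements of $R$ \emph{forms}.

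The ring $R$ is a four-dimensional graded complete intersection whose singular locus has dimension at most one. Hence it is a normal domain. By adjunction, $A:=-K_X$ is the class of $\mcO_X(1)$ and $R=\bigoplus_mH^0(X,mA)$. We have $A^3=2/3$ on $X'$ and $A^3=1/2$ on $X_i$.

\subsection{Singular points and their weights}

\begin{Lem}\label{lem:ab}
The gradients of $a$ and $b$ vanish only at the origin of $\mbC^3$. In particular, $a$ and $b$ are irreducible and contain the monomial $z^2$.
\end{Lem}

\begin{proof}
Suppose that the gradient of $a$ vanishes at $\xi\ne0$, so that $a(\xi)=0$. The point with $(x_0,x_1,z)=\xi$, $y=0$ and $s_0=-s_1=\sqrt{-c(\xi)}$ lies on the cone over $X_1$. The first equation has zero differential there, contrary to Condition \ref{cond}. For $b$, use $X_2$.
\end{proof}

It follows that the only points of $X$ with nontrivial stabilizer are the three coordinate points named in the introduction, and that $X$ is nonsingular elsewhere. Let $\msp$ be one of them, let $w$ be the coordinate which is nonzero at $\msp$, and put $r=\deg w$. Near $\msp$, the threefold $X$ is the quotient of $U=(w=1)\subset\Spec R$ by $\mbZ/r$. The forms $t_j$ in the following table generate the maximal ideal of $U$ at its origin $o$.
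\[
\begin{array}{c|c|c|c|l}
\text{Case}&\msp&w&r&\quad t_j\\ \hline
\mathrm{I}&\msp'_1\in X'&y_0&2&x_0,\ x_1,\ z,\ s:=y_0y_1\\
\mathrm{II}&\msp_1\in X_1&s_0&4&x_0,\ x_1,\ z\\
\mathrm{III}&\msp'_3\in X'&z&3&x_0,\ x_1,\ y_0\\
\mathrm{IV}&\msp_3\in X_2&y&2&x_0,\ x_1,\ z,\ s:=s_1
\end{array}
\]
The other points reduce to these by exchanging $s_0$ and $s_1$, or by exchanging $(a,y_0,X_1)$ and $(b,y_1,X_2)$.

In Case II the equations eliminate $y$ and $s_1$, so $\msp$ has type $\frac14(1,1,3)$. In Case III the equation eliminates $y_1$, so $\msp$ has type $\frac13(1,1,2)$. In Cases I and IV, after eliminating $y_1$ or $s_0$ and putting $u=1/w$, the open set $w\neq0$ is given by one and the same equation
\begin{equation}\label{eq:loc}
a+u(s^2+c)+u^2sb=0.
\end{equation}
These are the $cAx/2$ points; we call them the points \emph{of index two}.

\begin{Def}
For a nonzero form $h$, let $\wt_{\msp}(h)$ be the largest $k$ such that $h|_U$ lies in the ideal of $\mcO_{U,o}$ generated by the monomials in the $t_j$ of degree at least $k$. Degrees are those of $R$. For a linear system $\mcH$ given by forms, $\wt_{\msp}(\mcH)$ is the minimum of their weights.
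\end{Def}

\subsection{The weighted blowup and factoriality}

Let $\varphi\colon Y\to X$ be the blowup of all the points of index two with weights $\frac12(1,1,3,4)$ on $(x_0,x_1,z,s)$. Over $w\ne0$, it is the quotient of the hypersurface \eqref{eq:loc} in $(\mbC^4\setminus\{0\})\times\mbC$ by the action of $\mbC^*$ with weights $(1,1,3,4,-2)$ on $(x_0,x_1,z,s,u)$.

\begin{Lem}\label{lem:blowup}
Let $E=(u=0)$ be the exceptional divisor over the point $\msp$ of Case I or IV.
\begin{enumerate}
\item $E$ is the cone $(a=0)\subset\mbP(1,1,3,4)$. Its discrepancy is $1/2$, and $-E|_E=\mcO_E(2)$, $E^3=2$.
\item The only singular point of $Y$ on $E$ is the vertex of this cone. It has type $\frac14(1,1,3)$ with orbifold coordinates $x_0,x_1,z$, in which $E=(a=0)$.
\item Let $D=(h=0)$ and $k=\wt_{\msp}(h)$. Then $\ord_ED=k/2$. Modulo $u$, the equation of the proper transform of $D$ is a homogeneous polynomial $h_k(x_0,x_1,z,s)$ of degree $k$ which is not divisible by $a$.
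\end{enumerate}
\end{Lem}

\begin{proof}
(1) The discrepancy is $\frac12(1+1+3+4-6)-1$, and $E^3=2^2\cdot6/12$.

(2) At a point of $E$ other than the vertex we have $(x_0,x_1)\ne(0,0)$. So $\mbC^*$ acts freely there, and \eqref{eq:loc} is smooth by Lemma \ref{lem:ab}. At the vertex we set $s=1$, and \eqref{eq:loc} shows that $u$ is $a$ times a unit.

(3) Write $h|_U$ as a polynomial $h_k+h_{k+2}+\cdots$ in $x_0,x_1,z,s$, graded by degree. If $a$ divided $h_k$, we could increase $k$ by subtracting a multiple of the equation $a+s^2+c+sb$ of $U$. Thus $a\nmid h_k$, and $h$ pulls back to $u^{k/2}(h_k+uh_{k+2}+\cdots)$.
\end{proof}

\begin{Prop}\label{prop:ufd}
The ring $R$ is factorial, $\Cl(X)=\mbZ A$, and $X$ is a $\mbQ$-Fano threefold.
\end{Prop}

\begin{proof}
The threefold $Y$ has only terminal quotient singularities. Each exceptional divisor is a cone over an irreducible curve, so its curves are numerically proportional, and $-K_Y$ is positive on them. Thus $\varphi$ is composed of divisorial contractions of $K$-negative extremal rays. Such contractions preserve $\mbQ$-factoriality and terminality \cite[3.36, 3.43]{KM}, so $X$ has both properties.

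At a point of index two, $U$ is a Gorenstein terminal threefold. On such a threefold every $\mbQ$-Cartier Weil divisor is Cartier \cite[Lemma 5.1]{Kaw88}. Since $\mbC^*\times U\to\Spec R$ is \'etale, the cone over any prime divisor of $X$ is therefore Cartier away from the origin of $\Spec R$.

By Grothendieck's theorem \cite[XI, 3.13]{SGA2}, the punctured spectrum of a complete intersection local ring of dimension at least four has trivial Picard group. So each homogeneous prime of height one in $R$ is principal at the origin, and hence principal. These primes generate $\Cl(R)$, and the assertions follow.
\end{proof}

\begin{Rem}\label{rem:needed}
In Theorem \ref{mainthm} it would not suffice to assume that $X'$ is $\mbQ$-Fano. Take $a=z^2$ and $b,c$ general. By Bertini's theorem, $X'$ is quasismooth outside $\msp'_1,\msp'_2$. Blow up $\msp'_1$ with weights $\frac12(1,1,5,4)$ on $(x_0,x_1,z,s)$ instead. The exceptional divisor is the cone $s^2+c(x_0,x_1,0)=0$, and the only singular point on it has type $\frac15(1,1,4)$. The proof above then shows that $X'$ is $\mbQ$-Fano. But $X_1$ is singular along the curve $y=z=s_0+s_1=s_0^2+c=0$, so it is not terminal.
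\end{Rem}

\subsection{Isomorphisms between $X_1$ and $X_2$}

\begin{Prop}\label{prop:sym}
We have $X_1\cong X_2$ exactly when $(a,b,c)$ is symmetric.
\end{Prop}

\begin{proof}
An isomorphism induces an isomorphism $R_2\to R_1$ of anticanonical rings. There are no relations in degree at most $4$, so it lifts to a graded automorphism $\tau$ of the polynomial ring, and
\begin{align}
\tau((s_0+s_1)y+b)&=\delta((s_0+s_1)y+a),\label{eq:one}\\
\tau(s_0s_1-ya-c)&=\varepsilon(s_0s_1-yb-c)+q((s_0+s_1)y+a)\label{eq:two}
\end{align}
with $\delta,\varepsilon\in\mbC$ and $\deg q=2$. Write $\tau(s_i)=l_i+f_i$, where $l_0,l_1$ are independent linear forms in $s_0,s_1$, and $f_0,f_1$ do not involve $s_0,s_1$.

Compare the terms involving $s_0,s_1$. From \eqref{eq:one} we get $\tau(y)=\mu y$ and $l_0+l_1=\lambda(s_0+s_1)$, with $\lambda\mu=\delta\neq0$. From \eqref{eq:two} we get $l_0l_1=\varepsilon s_0s_1$. After possibly exchanging $s_0$ and $s_1$, it follows that $l_i=\lambda s_i$ and $\varepsilon=\lambda^2$, and then that $\lambda f_0=\lambda f_1=qy$. What remains of \eqref{eq:one} is
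\[
2\mu\lambda^{-1}qy^2+\tau(b)=\lambda\mu a.
\]
Write $\tau(z)=z'+y\ell$ with $z',\ell\in\mbC[x_0,x_1,z]$. The coefficient of $y$ on the left is $\ell\cdot\frac{\partial b}{\partial z}(\tau(x_0),\tau(x_1),z')$, and the second factor is nonzero by Lemma \ref{lem:ab}. Hence $\ell=0$, so $\tau$ preserves $\mbC[x_0,x_1,z]$, and then $q=0$. The two identities now say
\begin{equation}\label{eq:sym}
\tau(a)=\lambda^2\mu^{-1}b,\qquad\tau(b)=\lambda\mu a,\qquad\tau(c)=\lambda^2c,
\end{equation}
so the triplet is symmetric.

Conversely, a symmetric triplet satisfies \eqref{eq:sym} with $\lambda=\alpha\beta/\gamma$ and $\mu=\gamma/\alpha$. Extending $\tau$ by $y\mapsto\mu y$ and $s_i\mapsto\lambda s_i$ gives $R_2\cong R_1$.
\end{proof}

\subsection{Structure of the proof}

The substitutions
\begin{equation}\label{eq:sigma}
y=y_1,\quad s_1=y_0y_1,\quad s_0=-y_0y_1-a/y_1,\qquad\text{and conversely}\quad y_0=s_1/y,
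\end{equation}
identify the graded rings $R'[1/y_1]$ and $R_1[1/y]$. So $X'$ is birational to $X_1$, and by symmetry to $X_2$.

In the next two statements, $\mcH\subset|nA|$ is a movable linear system on $X$, with $n>0$. They are proved in Sections \ref{sec:untwist} and \ref{sec:excl}.

\begin{Thm}\label{thm:untwist}
If $\wt_{\msp}(\mcH)>n$ for a singular point $\msp$ of $X$, then some birational map $X\ratmap X^+$, with $X^+\in\{X',X_1,X_2\}$, transforms $\mcH$ into a subsystem of $|-n^+K_{X^+}|$ with $n^+<n$.
\end{Thm}

\begin{Thm}\label{thm:excl}
If $\wt_{\msp}(\mcH)\le n$ for every singular point $\msp$ of $X$, then $(X,\frac1n\mcH)$ is canonical.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{prop:ufd} and \eqref{eq:sigma}, the three varieties are mutually birational $\mbQ$-Fano threefolds. Let $V\to S$ be a Mori fiber space birational to them. For each $X\in\{X',X_1,X_2\}$ and each birational map $f\colon X\ratmap V$, the transform $\mcH$ of $\mcH_V$ lies in $|nA|$ for a positive integer $n$. Choose $X$ and $f$ with $n$ minimal. Then $(X,\frac1n\mcH)$ is canonical by Theorems \ref{thm:untwist} and \ref{thm:excl}, and $f$ is an isomorphism by Theorem \ref{thm:NF}.

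Finally, $X_i$ has points of index $4$ and $X'$ has none, so $X'\not\cong X_i$. Proposition \ref{prop:sym} now gives (1) and (2).
\end{proof}

\section{Untwisting}\label{sec:untwist}

Let $\msp$, $w$, $r$ and $t_j$ be as in the table. Valuations are trivial on $\mbC^*$ and may take the value $\infty$ on nonzero elements.

\begin{Lem}\label{lem:val}
Let $\nu\colon R\to\mbQ\cup\{\infty\}$ be a valuation which is negative on $w$, and nonnegative on the other coordinates and on the $t_j$. Then $\nu(h)>0$ for every form $h$ with $\wt_{\msp}(h)>\deg h$.
\end{Lem}

\begin{proof}
Rescale so that $\nu(w)=-r$. Inspecting monomials, we see that every form $e$ satisfies $\nu(e)\ge-\deg e$, with equality if $e(\msp)\ne0$. Homogenizing the hypothesis on $h$ gives an identity of forms $eh=\sum e_iM_i$, where $e(\msp)\ne0$ and the $M_i$ are monomials in the $t_j$ of degree greater than $\deg h$. Thus $\deg e_i<\deg e$ and $\nu(M_i)\ge0$, so
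\[
\nu(h)=\deg e+\nu(eh)\ge\min_i(\deg e-\deg e_i)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:untwist}]
In each case we embed one of the three rings, denoted $R^+$, in the fraction field of $R$, preserving degrees. This defines a birational map $X\ratmap X^+$.
\begin{enumerate}
\item[I.] Take $R^+=R_1$, using \eqref{eq:sigma}. Then $w=s_1/y\notin R^+$.
\item[II.] Take $R^+=R'$, using \eqref{eq:sigma}. Then $w=-y_0y_1-a/y_1\notin R^+$.
\item[III.] Write the equation of $X'$ as $gz^2+Pz+Q$, with $g,P,Q\in\mbC[x_0,x_1,y_0,y_1]$. Let $R^+$ be the image of $R'$ under the involution $z\mapsto-z-P/g$ of $R'[1/g]$. Then $w\notin R^+$ unless $g$ divides $P$.
\item[IV.] Inverting $s_0+s_1$ and eliminating $y$ reduces the equations of both $X_1$ and $X_2$ to $(s_0+s_1)(s_0s_1-c)+ab=0$. Take $R^+=R_1$ with this identification. Then $w=-b/(s_0+s_1)\notin R^+$ unless $b$ is proportional to $a$.
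\end{enumerate}
In every case $R^+$ contains the $t_j$ and all the coordinates of $X$ other than $w$. Let $h_0,\dots,h_N\in R$ be forms of degree $n$ spanning $\mcH$.

Suppose that $w\notin R^+$. Let $\pi$ be a prime element of the factorial ring $R^+$. If $\ord_\pi w\ge0$, then $\ord_\pi$ is nonnegative on all of $R$. If $\ord_\pi w<0$, then $\ord_\pi h_i>0$ for all $i$ by Lemma \ref{lem:val}. The second alternative occurs for some $\pi$. Hence the $h_i$ are forms of degree $n$ in $R^+$ with a nonconstant common factor. Removing their greatest common divisor gives the transform of $\mcH$, so $n^+<n$.

Suppose that $w\in R^+$. Then we are in Case III or IV, and $X$ contains the surface
\[
T=(g=Q=0)\qquad\text{or}\qquad T=(s_0+s_1=a=s_0s_1-c=0),
\]
respectively. These equations do not involve $w$, so the affine cone over $T$ is a union of lines on which only $w$ varies. The $t_j$ are constant on each such line. Restricting to the line and taking minus the degree in $w$ defines a valuation as in Lemma \ref{lem:val}. So every $h_i$ restricts to a polynomial of negative degree, that is, to zero. Thus $T$ lies in the base locus of $\mcH$, which contradicts movability.
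\end{proof}

\section{Excluding maximal centers}\label{sec:excl}

We prove Theorem \ref{thm:excl}, so we assume that $\wt_{\msp}(\mcH)\le n$ at all singular points. Let $E_i$ be the exceptional divisors of $\varphi\colon Y\to X$, and put $E=\sum E_i$. For $X=X'$ there are two, with $E_i$ over $\msp'_i$; otherwise there is one. We write $A$ also for $\varphi^*A$. By Lemma \ref{lem:blowup}, the anticanonical class of $Y$ and the proper transform of $\mcH$ are
\[
B:=-K_Y=A-\tfrac12E,\qquad \mcH_Y\sim_{\mbQ}nA-\sum m_iE_i,\qquad 0\le m_i\le n/2.
\]
By (B), it suffices to show that $(Y,\frac1n\mcH_Y)$ has no maximal center. This is done in Propositions \ref{prop:sing}--\ref{prop:curve}.

Let $Z$ be the effective $1$-cycle cut out by two general members of $\mcH_Y$. Since $E_i^3=2$,
\begin{equation}\label{eq:Z}
A\cdot Z=n^2A^3,\qquad B\cdot Z=n^2A^3-\sum m_i^2\le n^2A^3.
\end{equation}

\begin{Lem}\label{lem:free}
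The class $B$ is nef, and ample on $E$. Put $l=4/A^3$, so that $l=6$ for $X'$ and $l=8$ for $X_i$. Then $L=4B+(l-4)A$ is base point free and positive on every curve.
\end{Lem}

\begin{proof}
The forms $x_0,x_1$ give sections of $B$, and $z$ gives a section of $3B$. The form $y_0y_1$ on $X'$, and the forms $s_0,s_1$ on $X_i$, give sections of $4B$. On each exceptional divisor these restrict, up to sign, to the coordinates $x_0,x_1,z,s$. Recall that $a$ and $b$ contain $z^2$; in particular $x_0,x_1,s$ have no common zero on $E$.

For $X_i$, the sections $x_0^4,x_1^4,s_0,s_1$ of $4B$ have no common zero on $Y$. Together with $y^2$, these forms also show that $|4A|$ is free.

For $X'$, the point $\msp'_3$ is the only common zero on $Y$ of the sections $x_0^4,x_1^4,y_0y_1$ of $4B$. It is also the only common zero of the sections $x_0^2,x_1^2,y_0,y_1$ of $2A$. The section $z^2$ of $L=6B+E$ does not vanish there.

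So in both cases $B$ is nef and $L$ is free. Finally, $B$ is positive on the curves in $E$, and $A$ is positive on all other curves.
\end{proof}

\subsection{Singular points}

\begin{Prop}\label{prop:sing}
No maximal center contains a singular point of $Y$.
\end{Prop}

\begin{proof}
At the singular points outside $E$, Lemma \ref{lem:kaw} applies by hypothesis. Consider the vertex of an exceptional divisor, in the notation of Lemma \ref{lem:blowup}. In the orbifold coordinates $x_0,x_1,z$, the equation of a general member of $\mcH_Y$ is congruent to $h_k(x_0,x_1,z,1)$ modulo $a$, where $k\le n$ and $a\nmid h_k$. Some homogeneous part of this polynomial, of degree at most $k$, is not divisible by $a$. Since $a$ is homogeneous, the part of the same degree in the equation is nonzero. So Lemma \ref{lem:kaw} applies again.
\end{proof}

\subsection{Nonsingular points}

\begin{Prop}
A nonsingular point $\msq\in Y$ is not a maximal center.
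\end{Prop}

\begin{proof}
By Lemma \ref{lem:free}, $|L|$ defines a finite morphism. Hence a general member of $|L|$ through $\msq$ contains no component of $Z$. By \eqref{eq:Z},
\[
\mult_{\msq}Z\le L\cdot Z\le l\,n^2A^3=4n^2,
\]
and Theorem \ref{thm:4n} gives the assertion.
\end{proof}

\subsection{Curves}

\begin{Prop}\label{prop:curve}
A curve $\Gamma\subset Y$ is not a maximal center.
\end{Prop}

\begin{proof}
Suppose that it is. By Proposition \ref{prop:sing}, $\Gamma$ lies in the nonsingular locus of $Y$, so $B\cdot\Gamma$ and $E_i\cdot\Gamma$ are integers. By (A), we have $\gamma:=\mult_\Gamma\mcH_Y>n$. The cycle $Z-\gamma^2\Gamma$ is effective and $A,B$ are nef. So \eqref{eq:Z} shows that $A\cdot\Gamma$ and $B\cdot\Gamma$ are less than $A^3\le2/3$. Hence $B\cdot\Gamma=0$. It follows that $\Gamma\not\subset E$ and $0<A\cdot\Gamma=\frac12E\cdot\Gamma<A^3$. This forces $X=X'$ and, up to symmetry,
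\[
A\cdot\Gamma=\tfrac12,\qquad E_1\cdot\Gamma=1,\qquad E_2\cdot\Gamma=0.
\]

We now identify $\Gamma$. The form $y_1$ gives a section of $2A-2E_1$. This class is negative on $\Gamma$, so $y_1$ vanishes on $\Gamma$. The point $\Gamma\cap E_1$ is not the vertex of $E_1$, so we may assume that the section $x_0$ of $B$ is nonzero there. As $B\cdot\Gamma=0$, this section has no zero on $\Gamma$, and so $x_1/x_0$ and $z/x_0^3$ are constant on $\Gamma$. After a graded coordinate change in $x_0,x_1,z$, both constants are zero. Thus $\Gamma$ is the proper transform of $(x_1=y_1=z=0)$. It is the $y_0$-axis in the chart $x_0=1$ of $X'$, and the $u$-axis in the chart $x_0=1$ of \eqref{eq:loc}. In particular $\Gamma\cong\mbP^1$.

Let $W\to Y$ be the blowup of $\Gamma$, with exceptional divisor $F$; we omit pullbacks from the notation. Since $K_Y\cdot\Gamma=0$, the normal bundle of $\Gamma$ has degree $-2$, and $F^3=2$. The forms
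\[
x_1^4,\quad x_0^3x_1,\quad x_0z,\quad y_0y_1,\quad x_0^2y_1,\quad y_1^2
\]
give sections of $N=4A-2E_1$ whose common zero set on $Y$ is $\Gamma\cup\{\msp'_3\}$. In the two charts above they generate $(x_1,z,y_1)$ and $(x_1,z,s)$ respectively, which is the ideal of $\Gamma$. So $|N-F|$ has at most one base point, and $N-F$ is nef.

Put $m=m_1$. We have
\[
N\cdot Z=\tfrac83n^2-4m^2,\qquad N\cdot\Gamma=0,\qquad \mcH_Y\cdot\Gamma=\tfrac n2-m\ge0.
\]
The proper transform of $\mcH_Y$ on $W$ is movable and has class $\mcH_Y-\gamma F$. Using $\gamma>n$, we obtain
\begin{align*}
0\le(N-F)\cdot(\mcH_Y-\gamma F)^2
&=N\cdot Z-\gamma^2(N\cdot\Gamma)-2\gamma(\mcH_Y\cdot\Gamma)-\gamma^2F^3\\
&=\tfrac83n^2-4m^2-\gamma(n-2m)-2\gamma^2\\
&<\tfrac83n^2-4m^2-n(n-2m)-2n^2\\
&=-\tfrac1{12}n^2-\left(2m-\tfrac n2\right)^2<0.
\end{align*}
This contradiction proves the proposition, and with it Theorem \ref{thm:excl}.
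\end{proof}

\end{document}
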